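\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFA}{\mathsf{ZFA}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\ACWO}{\mathsf{AC}_{\mathsf{WO}}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\SVC}{\mathsf{SVC}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\COrd}{\mathrm{COrd}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
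\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\sG}{\mathscr G}
\newcommand{\sF}{\mathscr F}
\newcommand{\one}{\mathbf 1}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\tup}[1]{\langle#1\rangle}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Add}{Add}

\title[Violating choice with arbitrarily distributive forcings]
{Violating choice with\\ arbitrarily distributive forcings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Karagila and Schilhan showed that, consistently with $\ZF+\DC_{<\kappa}$, a $\kappa$-distributive forcing violates Dependent Choice and a $\kappa$-sequential forcing violates Countable Choice. We determine how far this can be taken. There is a single model of $\DC_{<\kappa}$ and choice for well-ordered families in which, for every set $X$, these violations are achieved by a ${\leq}|X|$-distributive and a ${\leq}|X|$-sequential forcing, respectively. In contrast, a forcing which is distributive for all well-ordered cardinals at once always preserves Dependent Choice, although it can violate $\DC_{\omega_1}$. Our method shows that sequential forcings can reproduce any initial segment of any model with atoms whose pure sets are well-orderable. Finally, without large cardinals, we construct a model of the same choice principles in which the Axiom of Choice fails, sequentiality and distributivity coincide, and no $\sigma$-sequential forcing violates Dependent Choice. This answers a question of Karagila and Schilhan.
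\end{abstract}
\maketitle

\section{Introduction}
The Axiom of Choice survives every forcing, but its fragments are more fragile. Monro \cite{Monro} showed that several of them can hold in a model of $\ZF$ and fail in a generic extension. The Principle of Dependent Choice ($\DC$) and Countable Choice ($\AC_\omega$) only assert that certain countable sequences exist, so one might hope that they are safe from forcings which add no short sequences of ground model objects (the \emph{sequential} forcings), or at least from those in which small families of dense open sets have dense intersections (the \emph{distributive} forcings).

Karagila and Schilhan \cite[Theorem~5.1]{KS} refuted this. For each $\kappa$ they gave a model of $\ZF+\DC_{<\kappa}$ with a $\kappa$-distributive forcing that violates $\DC$ and a $\kappa$-sequential forcing that violates $\AC_\omega$. In their theorem the distributivity of the forcing is tied to the cardinal at which choice fails in the ground model. It remained possible that in each model of $\DC$ some amount of distributivity protects $\DC$.

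We show that this is not so, even under choice for all well-ordered families ($\ACWO$). Our main theorem, Theorem~\ref{thm:main}, gives one model of $\ZF+\ACWO+\DC_{<\kappa}$ in which, for \emph{every} set $X$, well-orderable or not, a ${\leq}|X|$-distributive forcing violates $\DC$ and a ${\leq}|X|$-sequential forcing violates $\AC_\omega$. None of these forcings adds a well-ordered sequence of ground model objects, of any length. The quantifiers cannot be exchanged any further: by Theorem~\ref{thm:ord}, a forcing which is ${\leq}\lambda$-distributive for every well-ordered $\lambda$ preserves $\DC$. That result is also sharp, since such a forcing can violate $\DC_{\omega_1}$.

All of these forcings come from one construction, which proves a general transfer theorem (Theorem~\ref{thm:transfer}). Take any model of set theory with atoms in which choice fails but the pure sets are well-orderable. Then any initial segment of it can be reproduced by a sequential forcing over a model of $\ACWO+\DC_{<\kappa}$. The forcing is ${\leq}\lambda$-distributive exactly when the model with atoms satisfies $\AC_\lambda$, and the generic extension agrees with that model on every $\AC_\lambda$ and every $\DC_\lambda$.

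One may then ask whether such forcings exist whenever $\DC$ holds and the Axiom of Choice fails. They need not. Theorem~\ref{thm:line} gives a model of $\ZF+\ACWO+\DC_{<\kappa}+\lnot\AC$ in which every $\sigma$-sequential forcing preserves $\DC$, and ${\leq}|X|$-sequentiality is equivalent to ${\leq}|X|$-distributivity for every $X$. In \cite{KS} this equivalence was obtained in Gitik's model, which requires large cardinals and does not satisfy $\AC_\omega$, and Question~6.1 there asks for its consistency strength together with $\lnot\AC$. The answer is that of $\ZF$.

Our construction develops the observation in \cite{KS} that the two forcings used there, one of which goes back to Monro, arise by factoring a symmetric extension. For permutation models, the existence of \emph{some} model of $\ZF$ reproducing a given initial segment is the Jech--Sochor theorem \cite[Theorem~6.1]{JechAC}, and Pincus \cite{Pincus} showed how to carry dependent choice along. What we add is that the model can be reached by a sequential forcing, with exactly prescribed distributivity, from a ground model that depends only on the pure sets and on $\kappa$. Freyd \cite{Freyd} and Hall \cite{Hall} have related permutation models to forcing in other ways. Our proof of sequentiality is an amalgamation argument of the kind used in \cite{KS}, in the upwards homogeneity of Ryan-Smith, Schilhan and Wei \cite{RSW}, and in the balanced forcing of Larson and Zapletal \cite{LZ}. Other variants of distributivity in $\ZF$ are studied in \cite{RSecc}.

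\subsection{In this paper}
Section~\ref{sec:prelim} fixes notation and describes the ground model. In Section~\ref{sec:forcing} we turn a model with atoms into a forcing and establish its properties. Section~\ref{sec:positive} contains the two preservation results that limit the main theorem. The main results are proved in Section~\ref{sec:main}, and Section~\ref{sec:open} lists some questions.

\section{Preliminaries}\label{sec:prelim}
Our notation follows \cite{KS}. A forcing is a preorder with a maximum $\one$, and $q\leq p$ means that $q$ is stronger. If $\Sigma$ is a set of names, $\Sigma^\bullet$ is the name $\{\one\}\times\Sigma$, and similarly for pairs. A forcing \emph{violates} a statement if $\one$ forces its negation. We speak of countable transitive models and generic filters over them; the translation to relative consistency statements is the usual one.

The least ordinal that does not inject into $X$ is $\aleph(X)$, and the least nonzero ordinal onto which $X$ cannot be mapped is $\aleph^*(X)$. The axiom $\AC_X$ is choice for families indexed by $X$, and $\ACWO$ is $\AC_\lambda$ for all ordinals $\lambda$. A tree is $\lambda$-closed if its chains of order type ${<}\lambda$ have upper bounds, and $\DC_\lambda$ says that every $\lambda$-closed tree without maximal nodes has a chain of order type $\lambda$. A forcing is $\lambda$-closed if its descending sequences of length ${<}\lambda$ have lower bounds.

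A forcing is \emph{${\leq}|X|$-distributive} if every $X$-indexed family of dense open sets has a dense intersection. It is \emph{${\leq}|X|$-sequential} if it adds no function from $X$ to the ground model. For both properties, the prefix $\kappa$ means ``${\leq}\lambda$ for all $\lambda<\kappa$'', the prefix $\sigma$ means ``${\leq}\aleph_0$'', and the prefix $\COrd$ means ``${\leq}\lambda$ for every well-ordered cardinal $\lambda$''. Distributivity implies sequentiality. The converse is only meaningful for separative forcings, even in $\ZFC$, as $\omega$ with the reverse order shows.

\begin{fact}\label{fact:basic}
\leavevmode
\begin{enumerate}
\item If $\AC_X$ holds, then every ${\leq}|X|$-distributive forcing preserves it \cite[Theorem~4.1]{KS}.
\item \textup{(Jensen)} $\ACWO$ implies $\DC$ \cite[Theorem~8.2]{JechAC}.
\item If $\DC_\lambda$ holds, then every $\lambda^+$-closed forcing preserves it.
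\end{enumerate}
\end{fact}
The last item is folklore; see \cite[Lemma~5.4]{BLS}. One uses $\DC_\lambda$ to find a descending sequence of conditions together with names for the successive nodes of a chain, and then takes a lower bound. This works equally well in the presence of atoms.

\subsection{Symmetric extensions}
Let $\sG$ be a group of automorphisms of a forcing $\PP$ and let $\sF$ be a normal filter of subgroups of $\sG$. The group acts on names, and $p\forces\varphi(\dot x)$ if and only if $\pi p\forces\varphi(\pi\dot x)$. A name is symmetric if its stabiliser is in $\sF$. The values of the names in the class $\HS$ of hereditarily symmetric names form a model of $\ZF$, the symmetric extension. See \cite[Chapter~15]{JechST}.

We now describe the model over which we will force. Let $V\models\ZFC$ and let $\kappa$ be regular and uncountable. Working in $V$, define recursively
\[\PP_\theta=\prod_{\zeta<\theta}\Add(\mu_\zeta,\mu_\zeta^+),\qquad \mu_0=\kappa,\qquad \mu_\theta=|\PP_\theta|^{++}\text{ for }\theta>0,\]
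where the product has full support. A \emph{column of level $\zeta$} is a pair $\tup{\zeta,\alpha}$ with $\alpha<\mu_\zeta^+$. We view a condition $p$ as a partial function into $2$, defined on triples $\tup{\zeta,\alpha,\beta}$ where $\tup{\zeta,\alpha}$ is a column and $\beta<\mu_\zeta$, and using fewer than $\mu_\zeta$ triples of each level $\zeta$. The set of columns it uses is $\supp p$. Let $G$ be generic for the class forcing $\PP=\bigcup_\theta\PP_\theta$, and let $G_\theta=G\cap\PP_\theta$.

The forcing $\PP$ is $\kappa$-closed. For $\xi>0$ and $\delta=|\PP_\xi|^+$, it is the product of $\PP_\xi$ and a $\delta^+$-closed forcing. By Easton's analysis of such products (see \cite[Chapter~15]{JechST} and \cite{Reitz}), $V[G]$ satisfies $\ZFC$, also with predicates for $V$ and $G$, and every function $\delta\to V$ in $V[G]$ lies in $V[G_\xi]$.

Call an infinite cardinal $\lambda$ of $V$ \emph{good} if $|\PP_\xi|\leq\lambda<\mu_\xi$ for some $\xi$. All infinite cardinals below $\kappa$ are good, and there are arbitrarily large good cardinals. If $\lambda$ is good, then the range of any function $\lambda\to V$ in $V[G]$ is covered by a set of size at most $\lambda$ in $V$.

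A \emph{support} is a set of columns, in $V$, with at most $\mu_\zeta$ members of each level $\zeta$. The level-preserving permutations of the columns of levels below $\theta$ act on $\PP_\theta$, and the pointwise stabilisers $\fix(E)$ of supports generate a $\kappa$-complete normal filter. Let $\HS_\theta$ and $M_\theta$ be the resulting class of names and symmetric extension. Both increase with $\theta$, and we put
\[M=M(\kappa)=\bigcup_\theta M_\theta.\]
We will use the following observation.
\begin{equation}\label{eq:compatible}
\text{If $\pi\in\fix(E)$ moves $\supp q\setminus E$ off $\supp q$, then $q\cup\pi q$ is a condition.}
\end{equation}

\begin{proposition}\label{prop:M}
$M\models\ZF+\ACWO+\DC_{<\kappa}$.
\end{proposition}
\begin{proof}
The class $M$ is transitive and closed under the G\"odel operations. Any subset of $M$ in $V[G]$ is contained, for some $\theta$ and $\beta$, in the set of values of the names in $\HS_\theta$ of name rank below $\beta$, and this set is in $M_\theta$. So $M$ is almost universal, and it satisfies $\ZF$ by \cite[Theorem~13.9]{JechST}.

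Given a sequence in $V[G]$ of fewer than $\kappa$ elements of $M$, choose names for its terms in some $\HS_\theta$. The sequence of names is in $V$, and the names have a common support. So $M$ is closed under such sequences, and it inherits $\DC_{<\kappa}$ from $V[G]$.

Let $\tup{Y_i\mid i<\lambda}\in M$ be a sequence of non-empty sets, with a name $\dot Y\in\HS_\theta$ supported by $E$. Let $E^*\supseteq E$ be a support with $\mu_\zeta$ columns outside $E$ on each level $\zeta<\theta$. Fix $i$, and suppose that $p\in G_\theta$ forces $\dot y\in\dot Y(\check\imath)$, where $\dot y\in\HS_\theta$ has support $E'$. For each $q\leq p$ there is $\pi\in\fix(E)$ mapping $(E'\cup\supp q)\setminus E$ into $E^*\setminus(E\cup\supp q)$. By \eqref{eq:compatible}, $q\cup\pi q$ is a condition, and it forces $\pi\dot y\in\dot Y(\check\imath)$. By genericity, $Y_i$ has a member with a name supported by $E^*$. Enumerate in $V$ a large enough set of names supported by $E^*$. The sequence of their values is in $M$ and meets every $Y_i$, so it yields a choice function.
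\end{proof}

\subsection{Atoms}
Let $N$ be a model of $\ZFA$, that is, $\ZF$ with a set $U$ of atoms. A set is \emph{pure} if there are no atoms in its transitive closure. We assume that the pure sets of $N$ form the model $V\models\ZFC$ above, but we do not assume that $N$ is a permutation model. As usual, $\cP^0(U)=U$ and $\cP^{\beta+1}(U)=\cP^\beta(U)\cup\cP(\cP^\beta(U))$, with unions at limits.

Forcing and symmetric extensions work over $N$ as they do over models of $\ZF$, with each atom serving as its own name, fixed by all automorphisms of the forcing; see \cite{BS,Hall}. Since subsets of $\PP_\theta$ are pure, $G_\theta$ is generic over $N$. Let $N_\theta\subseteq N[G_\theta]$ be the symmetric extension of $N$ by the system that defines $M_\theta$. The pure sets of $N_\theta$ are exactly those of $M_\theta$. Indeed, hereditarily deleting from a name the pairs whose second coordinate is an atom commutes with automorphisms, and does not change the value if that value is pure.

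\begin{lemma}\label{lem:atoms}
\leavevmode
\begin{enumerate}
\item If $Y\in N$ and $\aleph^*(Y)\leq\kappa$ in $N$, then every function $Y\to N$ in $N[G_\theta]$ is in $N$. This applies in particular to ordinals $Y<\kappa$.
\item If a family of sets in $N$ has a choice function in $N[G_\theta]$, then it has one in $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the dense open sets deciding the values of a name for such a function form a pure set which is an image of $Y$. So there are fewer than $\kappa$ of them, and their intersection is dense. For (2), let $p$ force that $\dot f$ is a choice function. For each index, take the value decided by the first extension of $p$ that decides it, in a fixed well-ordering of $\PP_\theta$.
\end{proof}

The following permutation models, all built over $V$, are classical; see Chapters~4 and~8 of \cite{JechAC}.

\begin{example}\label{ex:models}
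(a) \emph{For each infinite $\lambda$ there is a model of $\AC_\lambda+\lnot\DC$} (Jensen). Identify the atoms with the tree $(\lambda^+)^{<\omega}$, take its automorphism group, and use as supports the non-empty downwards closed subsets of size at most $\lambda$ without infinite branches. Every node outside a support $E$ is moved by $\fix(E)$, so the tree has no chain of type $\omega$ in the model.

For $\AC_\lambda$, let $E$ support $\tup{Y_i\mid i<\lambda}$ and pick $y_i\in Y_i$ with support $E_i\supseteq E$. For $t\in E$ fix pairwise disjoint sets $C_{t,i}$, for $i<\lambda$, each consisting of $\lambda$ immediate successors of $t$ outside $E$. Let $\pi_i\in\fix(E)$ send the immediate successors of each $t\in E$ that lie in $E_i\setminus E$ into $C_{t,i}$. A branch through $\bigcup_i\pi_i[E_i]$ which leaves $E$ through $C_{t,i}$ stays in $\pi_i[E_i]$. So this union is a support, and it supports $\tup{\pi_iy_i\mid i<\lambda}$.

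(b) With $\aleph_0$ atoms, all permutations and finite supports, the set of atoms is \emph{amorphous}: it is infinite, and all its subsets are finite or cofinite. The existence of such a set contradicts $\AC_\omega$.

(c) With $\aleph_1$ atoms, all permutations and countable supports we get a model of $\ACWO+\lnot\DC_{\omega_1}$. If $E$ supports a well-ordered family of non-empty sets and $E^*\supseteq E$ is a support with $E^*\setminus E$ infinite, then every set in the family has a member supported by $E^*$. The tree of injective countable sequences of atoms refutes $\DC_{\omega_1}$.
\end{example}

\section{Distributive and sequential forcings from atoms}\label{sec:forcing}
Let $N$, $\kappa$ and $M$ be as above. Fix a non-empty transitive set $Z\in N$ and an ordinal $\xi$ such that $\mu=\mu_\xi\geq\aleph(Z)^N$. In this section $\theta$ ranges over the ordinals above $\xi$, and $\mu^+$ is computed in $V$. Let $a_\alpha\subseteq\mu$ be the generic set in column $\tup{\xi,\alpha}$, with canonical name $\dot a_\alpha$, and let $A=\{a_\alpha\mid\alpha<\mu^+\}$.

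The plan is to label the members of $A$ generically by members of $Z$, and then to keep only the information about the labels that can be expressed by pure sets. In $N$, let
\[S=\{u\mid u\text{ is a partial function from }\mu^+\text{ to }Z\text{ and }|\dom u|\leq\mu\}.\]
The next lemma is the usual argument for ordinal definability, with pure sets in place of ordinals.

\begin{lemma}\label{lem:types}
There is a function $\tp\colon S\to V$, definable in $N$ from parameters in $V\cup\{Z\}$, such that $\tp(u)=\tp(v)$ implies that $u$ and $v$ satisfy the same formulas in $N$ with parameters in $V\cup\{Z\}$. In particular, if $\tp(u)=\tp(v)$, then:
\begin{enumerate}
\item $\dom u=\dom v$, and $\tp(u\circ e)=\tp(v\circ e)$ for every partial function $e\in V$ from $\mu^+$ to $\mu^+$ of size at most $\mu$;
\item for every $u'\supseteq u$ in $S$ there is $v'\supseteq v$ in $S$ with $\tp(u')=\tp(v')$.
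\end{enumerate}
\end{lemma}
\begin{proof}
Work in $N$. For a triple $i=\tup{\gamma,\varphi,y}$, where $\varphi$ is a formula, $y$ is pure and $S,Z,y\in\cP^\gamma(U)$, let $C_i=\{u\in S\mid\cP^\gamma(U)\models\varphi(u,y,Z)\}$. By Reflection, every subset of $S$ definable from parameters in $V\cup\{Z\}$ is some $C_i$. By Replacement, there is a pure set $I$ of triples which produces all of the sets $C_i$. Put $\tp(u)=\{i\in I\mid u\in C_i\}$. For (1) and (2), use the formulas ``$\dom x=d$'', ``$\tp(x\circ e)=t$'' and ``some $x'\supseteq x$ has $\tp(x')=t$'', in which $d$, $e$ and $t$ are pure parameters.
\end{proof}

For $u\in S$ let $\bar u$ be the function $a_\alpha\mapsto u(\alpha)$. For $e$ as in (1) let $\bar e$ be the function $\beta\mapsto a_{e(\beta)}$. Note that $\bar u\circ\bar e=u\circ e\in S$. These functions have canonical names $\dot u$ and $\dot e$, supported by the columns of level $\xi$ in $\dom u$ and in $\rng e$ respectively. A permutation $\pi$ of level $\xi$ sends these names to the canonical names given by $u\circ\pi^{-1}$ and $\pi\circ e$. Therefore the set $\RR$ of all $\bar u$ is in $N_{\xi+1}$, and the set $\cE$ of all $\bar e$ is in $M_{\xi+1}$.

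\begin{definition}
For $r\in\RR$ let
\[\rho(r)=\{\tup{\bar e,\tp(r\circ\bar e)}\mid\bar e\in\cE,\ \rng\bar e\subseteq\dom r\},\]
and let $\QQ=\{\rho(r)\mid r\in\RR\}$. Both $\RR$ and $\QQ$ are ordered by reverse inclusion.
\end{definition}

The map $\rho$ is in $N_{\xi+1}$ and its values are pure, so $\QQ\in M_{\xi+1}$. By Lemma~\ref{lem:types}(1), $\rho(\bar v)\leq\rho(\bar u)$ if and only if $\dom u\subseteq\dom v$ and $\tp(v\restriction\dom u)=\tp(u)$. In that case Lemma~\ref{lem:types}(2) gives $w\supseteq u$ with $\rho(\bar w)=\rho(\bar v)$. So $\rho$ is a projection, and forcing with $\RR$ amounts to adding a generic $H\subseteq\QQ$ and then forcing with $\rho^{-1}[H]$.

Fix an arbitrary $M$-generic filter $H\subseteq\QQ$. It is generic over each $N_\theta$, since subsets of $\QQ$ are pure. Let $h\subseteq\rho^{-1}[H]$ be generic over every $N_\theta[H]$. Then $h$ is $\RR$-generic over every $N_\theta$ and $\rho[h]$ generates $H$. Thus
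\[M[H]=\bigcup_\theta M_\theta[H]\qquad\text{and}\qquad M_\theta[H]\subseteq N_\theta[h].\]

\begin{definition}
Let $u\subseteq w$ be in $S$ and let $Y\subseteq Z$. We say that $w$ \emph{absorbs $Y$ over $u$} if $w\setminus u$ takes each value in $Y$ on a set of size $\mu$.
\end{definition}
If $Y$ is well-orderable in $N$, then $|Y|<\mu$. So for every $u$ there is $w$ absorbing $Y$ over $u$, and $\dom(w\setminus u)$ can be taken to avoid any given set of size at most $\mu$. This applies to $Y=\rng v$ for every $v\in S$.

\begin{lemma}\label{lem:key}
Let $J\in N_\xi$ and let $\tup{D_j\mid j\in J}\in N_\theta$ be a family of open subsets of $\RR$. There is $d\subseteq\mu^+$, of size at most $\mu$ in $V$, with the following property. If $u\subseteq v$ are in $S$, $d\subseteq\dom u$, and $w$ absorbs $\rng v$ over $u$, then for all $j\in J$,
\[\bar v\in D_j\implies\bar w\in D_j.\]
\end{lemma}
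\begin{proof}
Let $\dot D$ be a hereditarily symmetric name for the family, and let $d$ be the part of level $\xi$ of a support of $\dot D$. Suppose that $\bar v\in D_j$. Let $\dot x$ be a $\PP_\xi$-name for $j$, and let $p\in G_\theta$ force $\dot v\in\dot D(\dot x)$.

Take any $q\leq p$, and let $s\subseteq\mu^+$ be the part of level $\xi$ of $\supp q$, so that $|s|<\mu$. Define a partial injection on $\mu^+$ as follows. It is the identity on $\dom u$. It maps each fibre of $v\setminus u$ into the fibre of $w\setminus u$ with the same value, avoiding $s$. It maps $s\setminus\dom v$ outside $\dom w\cup s$. The correspondence between the fibres is a pure set, so these choices can be made in $V$. Extend the injection to a permutation $\pi$ of level $\xi$, acting trivially on the other levels.

Then $\pi$ fixes $\dot D$ and $\dot x$, and $v\circ\pi^{-1}\subseteq w$. By \eqref{eq:compatible}, $q\cup\pi q$ is a condition, and it forces $\pi\dot v\in\dot D(\dot x)$. As $q\leq p$ was arbitrary, genericity gives some $v'\subseteq w$ with $\bar v'\in D_j$. Since $D_j$ is open, $\bar w\in D_j$.
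\end{proof}

\begin{proposition}\label{prop:seq}
In each $N_\theta$, the forcing $\RR$ is ${\leq}|J|$-sequential for every $J\in N_\xi$. In $M$, the forcing $\QQ$ is ${\leq}|J|$-sequential for every $J\in M_\xi$, and in particular it is $\COrd$-sequential.
\end{proposition}
\begin{proof}
Suppose that $r\in\RR$ forces over $N_\theta$ that $\dot f\colon\check J\to\check Y$. Let $D_j$ be the set of conditions that force $\dot f(\check\jmath)=\check y$ for some $y\in Y$, and let $d$ be given by Lemma~\ref{lem:key}. The conditions $\bar u\leq r$ with $d\subseteq\dom u$ are dense below $r$. It is enough to show that each of them decides all values of $\dot f$.

Suppose that $v,v'\supseteq u$, and that $\bar v$ and $\bar v'$ decide $\dot f(\check\jmath)$. Let $w$ absorb $\rng v$ over $u$, with $\dom(w\setminus u)$ disjoint from $\dom v\cup\dom v'$. By the lemma, $\bar w$ decides $\dot f(\check\jmath)$. It is compatible with both $\bar v$ and $\bar v'$, so they decide the same value. Hence $\bar u$ decides that value.

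Now let $J\in M_\xi$ and let $f\colon J\to M$ be in $M[H]$. For large $\theta$ we have $f\in N_\theta[h]$ and $\rng f\subseteq M_\theta$, so $f\in N_\theta$. Being pure, $f$ is in $M_\theta$.
\end{proof}

\begin{proposition}\label{prop:dist}
Let $\lambda$ be good and suppose that $N\models\AC_\lambda$. If $J\in M_\xi$ and $|J|\leq\lambda$ in $V[G]$, then $\QQ$ is ${\leq}|J|$-distributive in $M$.
\end{proposition}
\begin{proof}
Preimages of dense open sets under $\rho$ are dense open, so it is enough to show that $\RR$ is ${\leq}|J|$-distributive in each $N_\theta$. Let $\tup{D_j\mid j\in J}\in N_\theta$ be a family of dense open sets with name $\dot D$. Let $d$ be given by Lemma~\ref{lem:key}, and take any $u\in S$ with $d\subseteq\dom u$. We find an extension of $\bar u$ in every $D_j$.

Let $\Sigma\in V$ be a set containing a $\PP_\xi$-name for each member of $J$. The set
\[K=\{\tup{p,\dot x}\in\PP_\theta\times\Sigma\mid p\forces\dot v\in\dot D(\dot x)\text{ for some }v\supseteq u\text{ in }S\}\]
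is defined in $N$ and is pure, so $K\in V$. In $V[G]$, choose for each $j\in J$ a pair $\tup{p,\dot x}\in K$ with $p\in G_\theta$ and $\dot x^G=j$. Since $\lambda$ is good, the chosen pairs are covered by some $K'\subseteq K$ of size at most $\lambda$ in $V$.

By $\AC_\lambda$ in $N$, choose a witness $v_k\supseteq u$ for each $k\in K'$. Every $D_j$ contains some $\bar v_k$. The set $Y=\bigcup_{k\in K'}\rng v_k$ is well-orderable in $N$, being an image of a subset of $K'\times\mu^+$. If $w$ absorbs $Y$ over $u$, then $\bar w$ lies in every $D_j$ by Lemma~\ref{lem:key}.
\end{proof}

\begin{proposition}\label{prop:dc}
If $\lambda<\kappa$ and $N\models\DC_\lambda$, then $M[H]\models\DC_\lambda$.
\end{proposition}
\begin{proof}
Fix $\theta$. We use twice that $\DC_\lambda$ passes to inner models which are closed under sequences of length at most $\lambda$.

By Fact~\ref{fact:basic}(3), $N[G_\theta]\models\DC_\lambda$. Given such a sequence of elements of $N_\theta$ in $N[G_\theta]$, we can therefore choose hereditarily symmetric names for its terms. The sequence of names is in $N$ by Lemma~\ref{lem:atoms}(1), and the names have a common support. So the original sequence is in $N_\theta$, and $N_\theta\models\DC_\lambda$.

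If $\tup{\bar u_i\mid i<\gamma}\in N_\theta$ is descending in $\RR$ and $\gamma<\kappa$, then $\tup{u_i\mid i<\gamma}$ is in $N$ by Lemma~\ref{lem:atoms}(1), and its union is in $S$. So $\RR$ is $\kappa$-closed in $N_\theta$, and $N_\theta[h]\models\DC_\lambda$.

Given a sequence in $N_\theta[h]$ of at most $\lambda$ elements of $M_\theta[H]$, choose $\QQ$-names in $M_\theta$ for its terms. The sequence of names is in $N_\theta$ by Proposition~\ref{prop:seq}, and it is pure, so it is in $M_\theta$. Hence $M_\theta[H]\models\DC_\lambda$. Finally, a $\lambda$-closed tree in $M[H]$ belongs to some $M_\theta[H]$ and is $\lambda$-closed there.
\end{proof}

It remains to see that $M[H]$ also inherits the failures of choice in $N$. By genericity, $g=\bigcup h$ is a function from $A$ onto $Z$. Let $\iota(z)=g^{-1}[\{z\}]$. Then $\iota$ is an injection defined on $Z$, and it belongs to every $N_\theta[h]$.

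\begin{lemma}\label{lem:copy}
Let $Y\in V$, and let $B\subseteq Y\times Z^n$ be definable in $N$ from parameters in $V\cup\{Z\}$ and one further parameter $z_0\in Z$. Then
\[\{\tup{y,\iota(z_1),\dots,\iota(z_n)}\mid\tup{y,z_1,\dots,z_n}\in B\}\in M[H].\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:types} there is a pure set $K\in V$ such that, for $y\in Y$ and $z_1,\dots,z_n\in Z$,
\[\tup{y,z_1,\dots,z_n}\in B\iff\tup{y,\tp(\tup{z_0,z_1,\dots,z_n})}\in K.\]
The function $\bigcup H\in M[H]$ maps each $\bar e\in\cE$ to $\tp(g\circ\bar e)$, and $\cE$ contains all finite sequences from $A$. So, using any $b_0\in\iota(z_0)$ as a parameter, $M[H]$ can define the set of $\tup{y,b_1,\dots,b_n}\in Y\times A^n$ such that $\tup{y,g(b_1),\dots,g(b_n)}\in B$. Applying this to equality on $Z$ shows that the map $b\mapsto\iota(g(b))$ is in $M[H]$ as well.
\end{proof}

\begin{proposition}\label{prop:failures}
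\leavevmode
\begin{enumerate}
\item If $Z$ has an element which is a counterexample to $\AC_\lambda$ in $N$, then $M[H]\models\lnot\AC_\lambda$.
\item If $\lambda<\kappa$ and $Z$ has an element which is a counterexample to $\DC_\lambda$ in $N$, then $M[H]\models\lnot\DC_\lambda$.
\item Suppose that $\alpha<\kappa$, and that $\cP^\alpha(U)\subseteq Z$ and $\aleph^*(\cP^\alpha(U))\leq\kappa$ hold in $N$. Then $U^*=\iota[U]$ is in $M[H]$, and $\iota\restriction U$ extends to an $\in$-isomorphism of $\cP^\alpha(U)^N$ with $\cP^\alpha(U^*)^{M[H]}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\tup{Y_i\mid i<\lambda}\in Z$ be the counterexample. By Lemma~\ref{lem:copy}, $\tup{\iota[Y_i]\mid i<\lambda}\in M[H]$. A choice function for it in $M[H]$ would give one for the original family in some $N_\theta[h]$. That function would be in $N_\theta$ by Proposition~\ref{prop:seq}, contradicting Lemma~\ref{lem:atoms}(2).

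(2) Let the tree $\tup{T,<_T}\in Z$ be the counterexample. Its image under $\iota$ is in $M[H]$ by Lemma~\ref{lem:copy}. By Proposition~\ref{prop:seq} and Lemma~\ref{lem:atoms}(1), every chain of the image which lies in $M[H]$ and has order type at most $\lambda$ comes from a chain of $T$ in $N$. So in $M[H]$ the image is $\lambda$-closed, and it has neither a maximal node nor a chain of order type $\lambda$.

(3) For $z\in\cP^\alpha(U)^N$ let $z^*=\iota(z)$ if $z$ is an atom, and $z^*=\{y^*\mid y\in z\}$ otherwise. By Lemma~\ref{lem:copy}, $M[H]$ contains the images under $\iota$ of $U$, of $\cP^\alpha(U)^N$ and of its membership relation. So it contains the map $\iota(z)\mapsto z^*$, which is defined from them by recursion.

The members of $A$ have rank $\mu$. On the other hand, $z^*$ has rank below $\alpha$ if $z$ is pure, and rank above $\mu$ otherwise. So no $z^*$ is in $A$. For an atom $z$, the set $z^*$ is a non-empty subset of $A$. It therefore has no members of the form $y^*$, and it is not $y^*$ for any set $y$. It follows by induction that $z\mapsto z^*$ is injective and that $y\in z$ if and only if $y^*\in z^*$.

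We check by induction on $\beta\leq\alpha$ that this map takes $\cP^\beta(U)^N$ onto $\cP^\beta(U^*)^{M[H]}$. Only the successor step needs an argument. A subset of $\cP^\beta(U^*)$ in $M[H]$ pulls back to a subset of $\cP^\alpha(U)^N$ in some $N_\theta[h]$. That subset is in $N_\theta$ by Proposition~\ref{prop:seq}, and so it is in $N$ by Lemma~\ref{lem:atoms}(1).
\end{proof}

\section{Two positive results about Dependent Choice}\label{sec:positive}
Under $\ACWO$ the next theorem follows from Fact~\ref{fact:basic}. The point is that $\DC$ alone is enough. The proof adapts Jensen's rank argument for Fact~\ref{fact:basic}(2), with distributivity taking the place of choice.

\begin{theorem}[$\ZF+\DC$]\label{thm:ord}
Every $\COrd$-distributive forcing preserves $\DC$.
\end{theorem}
\begin{proof}
Suppose that $p_0$ forces that $\dot T$ is a non-empty tree with no maximal nodes and no chain of type $\omega$. Let $\Sigma$ be the set of names appearing in a name for its set of nodes. For $q\leq p_0$ and $\dot s,\dot t\in\Sigma$, write $\dot t\prec_q\dot s$ if $q$ forces that $\dot s$ and $\dot t$ are nodes and that $\dot t$ is strictly above $\dot s$. An infinite $\prec_q$-descending sequence would give a name which $q$ forces to be a chain of type $\omega$. So $\prec_q$ is well-founded, by $\DC$. Let $\rk_q$ be its rank function. If $r\leq q$, then ${\prec_q}\subseteq{\prec_r}$, and so $\rk_q(\dot s)\leq\rk_r(\dot s)$.

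We prove by induction on $\alpha$ that whenever $p\leq p_0$ forces that $\dot s\in\Sigma$ is a node, there is $q\leq p$ with $\rk_q(\dot s)\geq\alpha$. This is trivial for $\alpha=0$. For $\alpha+1$, find $p'\leq p$ and $\dot t$ with $\dot t\prec_{p'}\dot s$, and apply the induction hypothesis to $p'$ and $\dot t$. If $\alpha$ is a limit, then for each $\beta<\alpha$ the set
\[\{q\mid q\text{ is incompatible with }p\}\cup\{q\leq p\mid\rk_q(\dot s)\geq\beta\}\]
is open, and it is dense by the induction hypothesis. By distributivity, some $q\leq p$ lies in all of these sets, and then $\rk_q(\dot s)\geq\alpha$.

This is a contradiction, since the ordinals $\rk_q(\dot s)$ form a set.
\end{proof}

Recall that $\SVC(X)$ says that every non-empty set is an image of $X\times\eta$ for some ordinal $\eta$. Blass \cite{Blass} showed that this holds, for some $X$, in every symmetric extension of a model of $\ZFC$ by a set forcing. The following proposition therefore explains why our main theorem needs a class forcing. Its proof is a local reflection argument in the style of Ryan-Smith \cite{RSlocal}.

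\begin{proposition}[$\ZF+\DC$]\label{prop:svc}
If $\SVC(X)$ holds, then every ${\leq}|X^{<\omega}|$-sequential forcing preserves $\DC$.
\end{proposition}
\begin{proof}
In the extension, let $T$ be a non-empty tree without maximal nodes. It is an image of a ground model set of names, so there is a surjection $F\colon X\times\eta\to T$. Fix $t_\varnothing\in T$. If $t_s$ is defined and $x\in X$, let $t_{s^\frown x}$ be $F(x,\beta)$ for the least $\beta$ such that this node is strictly above $t_s$, provided there is one. The set of $s\in X^{<\omega}$ for which $t_s$ is defined is a tree without maximal nodes. It lies in the ground model by sequentiality, so it has an infinite branch. This branch gives a chain of type $\omega$ in $T$.
\end{proof}

\section{Main results}\label{sec:main}
\begin{theorem}\label{thm:main}
For any infinite cardinal $\kappa$, the theory $\ZF+\ACWO+\DC_{<\kappa}$ is consistent, relative to $\ZF$, with the following statement. For every set $X$ there are $\COrd$-sequential forcings $\QQ_0$, $\QQ_1$ and $\QQ_2$ such that:
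\begin{enumerate}
\item $\QQ_0$ is ${\leq}|X|$-distributive and violates $\DC$;
\item $\QQ_1$ is ${\leq}|X|$-sequential and adds an amorphous set, so it violates $\AC_\omega$;
\item $\QQ_2$ is both ${\leq}|X|$-distributive and $\COrd$-distributive, and violates $\DC_{\omega_1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Increasing $\kappa$, we may assume that it is regular and greater than $\omega_1$. The model is $M=M(\kappa)$, which satisfies the stated theory by Proposition~\ref{prop:M}. Let $X\in M$, and fix a good $\lambda$ such that $|X|\leq\lambda$ in $V[G]$. In each case we specify $N$ and $Z$, take $\xi$ with $X\in M_\xi$ and $\mu_\xi\geq\aleph(Z)^N$, and use the forcing $\QQ$ of Section~\ref{sec:forcing}. It is ${\leq}|X|$-sequential and $\COrd$-sequential by Proposition~\ref{prop:seq}.

For (1), let $N$ be the model of $\AC_\lambda+\lnot\DC$ from Example~\ref{ex:models}(a), and let $Z$ contain a counterexample to $\DC$. Apply Propositions~\ref{prop:dist} and~\ref{prop:failures}(2).

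For (2), let $N$ be the model from Example~\ref{ex:models}(b) and let $Z=\cP^1(U)^N$. This set is countable in the ambient model of choice, so $\aleph^*(Z)\leq\omega_1$ in $N$. By Proposition~\ref{prop:failures}(3), $U^*$ is amorphous in $M[H]$.

For (3), let $N$ be the model from Example~\ref{ex:models}(c), and let $Z$ contain a counterexample to $\DC_{\omega_1}$. Since $N\models\ACWO$, Proposition~\ref{prop:dist} applies to every $J\in M_\xi$, including $X$ and all the ordinals. By Proposition~\ref{prop:failures}(2), $\DC_{\omega_1}$ fails in $M[H]$.
\end{proof}

The three clauses match the preservation results. By Theorem~\ref{thm:ord}, the forcing in (1) cannot be $\COrd$-distributive, and $\DC_{\omega_1}$ cannot be replaced by $\DC$ in (3), over any model of $\DC$. By Fact~\ref{fact:basic}(1), the forcing in (2) cannot be even $\sigma$-distributive.

If $\kappa$ is allowed to depend on $N$, the correspondence between $N$ and the forcing is exact.

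\begin{theorem}\label{thm:transfer}
Let $N$ be a model of $\ZFA+\lnot\AC$ with set of atoms $U$, whose pure sets form a model $V$ of $\ZFC$, and let $\alpha$ be an ordinal. For every sufficiently large regular $\kappa$ and every $X\in M=M(\kappa)$, there is a ${\leq}|X|$-sequential and $\COrd$-sequential forcing $\QQ\in M$ such that the following hold for every $M$-generic $H\subseteq\QQ$ and every infinite well-ordered cardinal $\lambda$ of $M$.
\begin{enumerate}
\item $N\models\AC_\lambda$ if and only if $\QQ$ is ${\leq}\lambda$-distributive, if and only if $M[H]\models\AC_\lambda$.
\item $N\models\DC_\lambda$ if and only if $M[H]\models\DC_\lambda$.
\item There is $U^*\in M[H]$ such that $\cP^\alpha(U)^N$ and $\cP^\alpha(U^*)^{M[H]}$ are externally $\in$-isomorphic.
\end{enumerate}
\end{theorem}
\begin{proof}
As $\AC$ fails in $N$, there is a least $\lambda_0$ for which $\DC_{\lambda_0}$ fails there \cite[Theorem~8.1]{JechAC}. If $\ACWO$ fails in $N$, let $\lambda_1$ be least such that $\AC_{\lambda_1}$ fails. Let $\kappa$ be regular and greater than $\alpha$, $\aleph^*(\cP^\alpha(U))^N$, $\lambda_0$, and $\lambda_1$ if it exists. Let $Z\supseteq\cP^\alpha(U)^N$ be transitive and contain counterexamples to $\DC_{\lambda_0}$ and, if applicable, to $\AC_{\lambda_1}$. Take $\xi$ with $X\in M_\xi$ and $\mu_\xi\geq\aleph(Z)^N$, and let $\QQ$ be the resulting forcing. Its sequentiality is given by Proposition~\ref{prop:seq}.

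If $N\models\AC_\lambda$, then either $\lambda<\lambda_1<\kappa$, so that $\lambda$ is good, or $N$ satisfies $\AC_{\lambda'}$ for every good $\lambda'$. In both cases $\QQ$ is ${\leq}\lambda$-distributive by Proposition~\ref{prop:dist}. This in turn implies $M[H]\models\AC_\lambda$, by Fact~\ref{fact:basic}(1) and $\ACWO$ in $M$. If $\AC_\lambda$ fails in $N$, then $\lambda\geq\lambda_1$, and $\AC_{\lambda_1}$ fails in $M[H]$ by Proposition~\ref{prop:failures}(1). This proves (1).

For $\lambda<\lambda_0$, clause (2) is Proposition~\ref{prop:dc}. For $\lambda\geq\lambda_0$ it follows from Proposition~\ref{prop:failures}(2), since $\DC_\lambda$ implies $\DC_{\lambda_0}$. Clause (3) is Proposition~\ref{prop:failures}(3).
\end{proof}

We now show that the same choice principles are compatible with the opposite behaviour. Supports which are bounded subsets of a linear order are familiar from permutation models, such as $\mathcal N33$ of \cite{HR}. Here we use an order that stays complete under $\sigma$-sequential forcing, and we arrange that each of its points canonically well-orders the sets it supports.

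\begin{theorem}\label{thm:line}
Let $V\models\ZFC$ and let $\kappa$ be regular and uncountable. There is a symmetric extension $W$ of $V$ satisfying $\ZF+\ACWO+\DC_{<\kappa}+\lnot\AC$ in which:
\begin{enumerate}
\item every forcing that adds no function $\omega\to\kappa$, and so every $\sigma$-sequential forcing, preserves $\ACWO$ and hence $\DC$;
\item for every set $X$, every separative ${\leq}|X|$-sequential forcing is ${\leq}|X|$-distributive.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $L$ be the set of functions $\omega\to\kappa$, ordered lexicographically. It has a least element $0$ and no greatest element, and its subsets of size less than $\kappa$ are bounded. Every non-empty $B\subseteq L$ has an infimum $x$, given by
\[x(n)=\min\{y(n)\mid y\in B,\ y\restriction n=x\restriction n\}.\]
This remains true in any outer model with the same functions $\omega\to\kappa$. Let $\sG$ be the group of order automorphisms of $L$, and let $c_\alpha=\tup{\alpha,0,0,\dots}$. The points $c_\alpha$, for $\alpha<\kappa$, are cofinal in $L$.

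\begin{claim}\label{cl:move}
If $B$ is a set of fewer than $\kappa$ points above $c_\alpha$, then some $\pi\in\sG$ fixes $[0,c_\alpha]$ pointwise and satisfies $\pi[B]\cap B=\varnothing$.
\end{claim}
\begin{proof}[Proof of Claim]
The order $L$ is the sum of $\kappa$ copies of itself. So the final segment starting at $c_\alpha$ is isomorphic to $L$, and we may assume that $\alpha=0$. Also, for $\delta<\kappa$ the sum of $\delta+1$ copies of $L$ is isomorphic to $L$, because $\delta+\kappa=\kappa$.

Let $0<\gamma<\kappa$ bound all values of the members of $B$. Among the points whose first nonzero value is at $n$, let $I_n$ consist of those where this value is at most $\gamma$, and let $J_n$ consist of the others. Then $L\setminus\{0\}$ is the union of the intervals
\[\dots<I_2<J_2<I_1<J_1<I_0<J_0.\]
Each of them is isomorphic to $L$, and so is $I_0\cup J_0$. Let $\pi$ fix $0$, and map $J_0$ onto $I_0\cup J_0$, each $I_n$ onto $J_{n+1}$, and each $J_{n+1}$ onto $I_{n+1}$, by isomorphisms. This works, since $B\subseteq\bigcup_n I_n$.
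\end{proof}

A \emph{chart at $d\in L$} is a map $\pi\restriction[0,c]$, where $\pi\in\sG$ and $\pi c=d$. A condition is a function $p$ on a subset of $L$ of size less than $\kappa$, with values $p(d)=\tup{t,s}$, where $t$ is a chart at $d$ and $s\in2^{<\kappa}$. A stronger condition may enlarge the domain and lengthen the sequences $s$, but it must keep the charts already chosen. The group $\sG$ acts by
\[(\pi p)(\pi d)=\tup{\pi\circ t,s}\qquad\text{where }p(d)=\tup{t,s}.\]
The groups $\fix([0,c])$ generate a $\kappa$-complete normal filter. Let $W$ be the symmetric extension. The forcing is $\kappa$-closed, so $W\models\DC_{<\kappa}$, as in Proposition~\ref{prop:M} (or by \cite{Karagila}), and $W$ has the same functions $\omega\to\kappa$ as $V$.

Let $\dot a_d$ name the generic member of $2^\kappa$ at $d$, so that $\pi\dot a_d=\dot a_{\pi d}$. The $a_d$ are distinct. The set $L^*=\{a_d\mid d\in L\}$, with the order copied from $L$, is in $W$. So is the restriction of $c\mapsto a_c$ to each interval $[0,d]$.

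\begin{claim}
$L^*$ cannot be well-ordered in $W$.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose that $\dot f$ is fixed by $\fix([0,c_\alpha])$ and that $p$ forces it to be an injection of $L^*$ into the ordinals. Fix $d>c_\alpha$. Extending $p$, assume that $d\in\dom p$ and $p\forces\dot f(\dot a_d)=\check\beta$. Apply Claim~\ref{cl:move} to $\dom p\setminus[0,c_\alpha]$ to get $\pi$. Charts at points of $[0,c_\alpha]$ have their ranges in $[0,c_\alpha]$, so $p$ and $\pi p$ agree on this interval. Their domains are disjoint elsewhere. Thus $p\cup\pi p$ is a condition, and it forces $\dot f(\dot a_d)=\dot f(\dot a_{\pi d})$, although $\pi d\neq d$.
\end{proof}

\begin{claim}\label{cl:filtration}
In $W$ and in each of its generic extensions, for every set $Y$ there are an ordinal $\eta$ and a partial function $F$ from $L^*\times\eta$ onto $Y$ such that the sets $Y_a=F[\{a\}\times\eta]$ increase with $a\in L^*$.
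\end{claim}
\begin{proof}[Proof of Claim]
This property passes to subsets and images. Every set in a generic extension of $W$ is contained in an image of a set in $W$. So it suffices to treat the set $Y$ of values of the names in $\Sigma$, where $\Sigma\subseteq\HS$ is a set in $V$ closed under $\sG$. Enumerate $\Sigma$ in $V$ as $\tup{\dot x_i\mid i<\eta}$, and let $\Sigma_c$ consist of its members fixed by $\fix([0,c])$. These sets increase with $c$, and their union is $\Sigma$.

If $t=\pi\restriction[0,c]$ is a chart at $d$ and $\dot x\in\Sigma_c$, then $\pi\dot x$ depends only on $t$ and $\dot x$. Call it $t\dot x$. The map $\dot x\mapsto t\dot x$ takes $\Sigma_c$ onto $\Sigma_d$. Let $\dot F$ consist of all pairs
\[\bigl\langle p,\tup{\tup{\dot a_d,\check\imath}^\bullet,t\dot x_i}^\bullet\bigr\rangle\]
such that $t$ is the chart in $p(d)$, $\dom t=[0,c]$ and $\dot x_i\in\Sigma_c$. An automorphism $\pi\in\sG$ sends this pair to the one given by $\pi p$, $\pi d$, $\pi\circ t$ and the same $i$. So $\dot F\in\HS$. The generic filter selects exactly one chart at each $d$. Hence the value of $\dot F$ is a function, and $Y_{a_d}$ is the set of values of the names in $\Sigma_d$.
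\end{proof}

Note that $F$ well-orders the sets $Y_a$ uniformly in $a$.

To prove (1), work in a generic extension of $W$ with no new functions $\omega\to\kappa$. Every non-empty subset of $L^*$ has an infimum, since each $[a_0,a_d]$ is isomorphic to $[0,d]$. Let $\tup{B_i\mid i<\lambda}$ be a sequence of non-empty sets. Apply Claim~\ref{cl:filtration} to their union $Y$, and put
\[b_i=\inf\{a\in L^*\mid B_i\cap Y_a\neq\varnothing\}.\]
If some $a$ is strictly above every $b_i$, then the well-orderable set $Y_a$ meets every $B_i$. Otherwise the $b_i$ are cofinal in $L^*$. Then $Y=\bigcup_{i<\lambda}Y_{b_i}$ is an image of a subset of $\lambda\times\eta$, and so it is well-orderable. In both cases there is a choice function. The case of the trivial forcing shows that $W\models\ACWO$.

To prove (2), let $\QQ\in W$ be separative and ${\leq}|X|$-sequential, where we may assume that $X$ is infinite. Let $\tup{D_x\mid x\in X}$ be a family of dense open sets, let $p\in\QQ$, and let $H$ be $W$-generic with $p\in H$. It suffices to find $K\in W$ such that $K\subseteq H$ and $K$ meets every $D_x$. Then some $q\leq p$ forces that $K$ is contained in the generic filter. By separativity $q$ extends every member of $K$, so $q\in\bigcap_x D_x$.

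If $X$ is well-orderable in $W$, then $\QQ$ is $\sigma$-sequential, and by (1) there is a function in $W[H]$ choosing a member of each $D_x\cap H$. By sequentiality it is in $W$, and we let $K$ be its range.

If $X$ is not well-orderable in $W$, apply Claim~\ref{cl:filtration} in $W$ to $X$ and to $\QQ$. For $y\in X$ put $b_y=\inf\{a\mid y\in X_a\}$. No $X_a$ is all of $X$, so the points $b_y$ are cofinal in $L^*$, and $\QQ=\bigcup_{y\in X}\QQ_{b_y}$. In $W[H]$, let $f(x,y)$ be the first member of $\QQ_{b_y}$ that lies in $D_x\cap H$, or $\one$ if there is none. By sequentiality, each function $f(x,\cdot)$ is in $W$. By sequentiality again, so is $x\mapsto f(x,\cdot)$. Thus $f\in W$, and we let $K$ be its range.
\end{proof}

\begin{corollary}
The theory $\ZF+\lnot\AC$ together with ``for every $X$, every separative ${\leq}|X|$-sequential forcing is ${\leq}|X|$-distributive'' is equiconsistent with $\ZF$. The same holds for the case $X=\omega$ alone. This answers both parts of \cite[Question~6.1]{KS}.\qed
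\end{corollary}

\begin{corollary}
For uncountable $\kappa$, the existence of a $\kappa$-distributive forcing violating $\DC$ and the existence of a $\kappa$-sequential forcing violating $\AC_\omega$ are each independent of $\ZF+\ACWO+\DC_{<\kappa}+\lnot\AC$.\qed
\end{corollary}

\section{Open problems}\label{sec:open}
In Theorem~\ref{thm:line}, $\DC$ is preserved because $\ACWO$ is. This says nothing about dependent choices of greater length, and we do not know whether the third clause of Theorem~\ref{thm:main} fails in that model too.

\begin{question}
Is $\ZF+\ACWO+\DC_{\omega_1}+\lnot\AC$ consistent with the statement that every ${\leq}\aleph_1$-sequential forcing preserves $\DC_{\omega_1}$?
\end{question}

The two forms of the equivalence between sequentiality and distributivity have the same consistency strength, but our proof does not derive one from the other.

\begin{question}
Suppose that every separative $\sigma$-sequential forcing is $\sigma$-distributive. Must every separative ${\leq}|X|$-sequential forcing be ${\leq}|X|$-distributive?
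\end{question}

\end{document}
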